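\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathbb{O}}
\def\SO{\mathrm{SO}}
\def\Val{\mathrm{Val}}
\def\spin{\mathrm{Spin}}

\title{Counting $\spin(9)$-invariant valuations by triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bernig and Voide on the dimensions of the spaces of $\spin(9)$-invariant valuations on the octonionic plane. By triality, the generating function of these dimensions reduces to the mean value of a product of two Vandermonde determinants. This mean value is evaluated by hand and in closed form, without decomposing any exterior power into irreducible representations.
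\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Euclidean vector space of dimension $n$. A complex valued function $\mu$ on the compact convex subsets of $V$ is called a {\bf valuation} if
\begin{displaymath}
\mu(K\cup L)=\mu(K)+\mu(L)-\mu(K\cap L)
\end{displaymath}
whenever $K\cup L$ is convex. We write $\Val_k$ for the space of continuous, translation invariant valuations which are {\bf $k$-homogeneous}, meaning that $\mu(tK)=t^k\mu(K)$ for $t>0$. If $G\subset\SO(V)$ is a compact group, then $\Val_k^G$ is the subspace of $G$-invariant elements. Real valued valuations lead to the same dimensions.

These spaces are finite-dimensional when $G$ is transitive on the unit sphere \cite{alesker00}. Their dimensions were found by Hadwiger for $\SO(n)$ \cite{hadwiger}, by Alesker for the unitary groups \cite{alesker01}, and by Bernig for the special unitary groups, for $\mathrm{G}_2$ and $\spin(7)$, and for the three quaternionic series \cite{bernig_sun, bernig_g2, bernig_qig}. The one remaining connected transitive group is $\spin(9)$, acting on $\O^2=\R^{16}$ by the spin representation. Its invariant valuations were first studied by Alesker \cite{alesker08} and were counted by Bernig and Voide \cite[Theorem 1]{bernig_voide}. Later, Kotrbat\'y and Wannerer \cite{kotrbaty_wannerer} found a basis and the algebra structure.

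We give a new proof of the Bernig--Voide theorem, which also produces a closed formula. For a positive integer $m$, put
\begin{displaymath}
[m]:=q^{(m-1)/2}+q^{(m-3)/2}+\cdots+q^{-(m-1)/2}.
\end{displaymath}

\begin{MainTheorem}\label{mainthm}
We have
\begin{equation}\label{eq_main}
\sum_{k=0}^{16}\dim\Val_k^{\spin(9)}\,q^{k-8}=q^{8}+q^{-8}+[7][9]+[7]+2[5]^2+2[3]^2+3.
\end{equation}
Equivalently, the dimensions are
\begin{displaymath}
\setlength{\arraycolsep}{3.3pt}
\begin{array}{|c||*{17}{c|}}\hline
k&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\dim\Val_k^{\spin(9)}&1&1&2&3&6&10&15&20&27&20&15&10&6&3&2&1&1\\ \hline
\end{array}
\end{displaymath}
\end{MainTheorem}

Like the proof in \cite{bernig_voide}, ours starts from Bernig's formula for an arbitrary transitive group (Theorem \ref{thm_bernig}). The problem is to evaluate it for $\spin(9)$. Bernig and Voide do so by running a recursive character algorithm, which decomposes $\Lambda^k\R^{16}$ under $\spin(9)$ for $k\leq 8$ and $\Lambda^k(\R^7\oplus\R^8)$ under $\spin(7)$ for $k\leq7$. The second family involves twenty irreducible types. From their multiplicities one forms an $8\times8$ table of scalar products and then takes alternating sums.

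None of these data is needed here. In Section \ref{sec_val} all the dimensions are collected in one integral over $\spin(7)$. In Section \ref{sec_spin7} we observe that the Weyl density of this group is the product of a Vandermonde determinant belonging to $\R^7$ and one belonging to $\R^8$. In Section \ref{sec_count} each determinant absorbs its share of the integrand, and orthogonality of cosines leaves only eight pairs of minors. The whole calculation is written out.

The individual tools are classical, including triality \cite[\S20.3]{fulton_harris} and the topological argument for Proposition \ref{prop_bk}. The idea of absorbing characteristic polynomials into a Vandermonde determinant and expanding it is taken from random matrix theory, see \cite{brezin_hikami, bump_gamburd, jkm}. The expansions \eqref{eq_laplace} are dual Cauchy identities, the character form of Howe's skew duality \cite{howe}. To our knowledge, their combination with triality to count valuations is new, as is the expression \eqref{eq_main}. The second result of \cite{bernig_voide}, which attaches a valuation to the curvature of a Riemannian manifold, is independent of the dimension count and is not treated here.

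\section{Valuations and characteristic polynomials}\label{sec_val}

We use a single result from valuation theory.

\begin{Theorem}[Bernig {\cite[Section 2]{bernig_qig}}]\label{thm_bernig}
Let $G\subset\SO(V)$ be compact and transitive on the unit sphere. Let $H$ be the stabilizer of a unit vector $v$ and let $T:=v^\perp$. Put
\begin{displaymath}
b_k:=\dim(\Lambda^kV)^G,\qquad b_{k,l}:=\dim(\Lambda^kT\otimes\Lambda^lT)^H,
\end{displaymath}
where negative exterior powers are zero. Then, for $0\leq k\leq n$,
\begin{equation}\label{eq_bernig}
\dim\Val_k^G=(-1)^{n-k}b_k+\sum_{l=0}^{n-1-k}(-1)^{n-1-k-l}(b_{k,l}-b_{k-1,l-1}).
\end{equation}
\end{Theorem}

In \cite{bernig_qig} this appears as an exact sequence
\begin{displaymath}
0\to(\Lambda^kV^*\otimes\C)^G\to\Omega_p^{k,0}\to\cdots\to\Omega_p^{k,n-1-k}\to\Val_k^G\to0,
\end{displaymath}
where $\Omega_p^{k,l}$ is the space of translation and $G$-invariant primitive $(k,l)$-forms on the sphere bundle of $V$. The contact plane at $(0,v)$ is $T\oplus T$, so these spaces have dimension $b_{k,l}-b_{k-1,l-1}$, and \eqref{eq_bernig} says that the Euler characteristic vanishes.

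From now on $V=\O^2$ and $G=\spin(9)$.

\begin{Proposition}\label{prop_bk}
We have $b_0=b_8=b_{16}=1$, and all other $b_k$ vanish.
\end{Proposition}

\begin{proof}
The projective plane $\O P^2=\mathrm{F}_4/\spin(9)$ is a compact symmetric space with isotropy representation $V$. It consists of three cells, of dimensions $0$, $8$ and $16$ (see \cite{baez}). By a theorem of \'E.~Cartan \cite{cartan}, the real cohomology of a symmetric space of a compact connected group is isomorphic to its algebra of invariant forms. Hence $b_k$ is the $k$-th Betti number of $\O P^2$.
\end{proof}

It remains to determine the Laurent polynomial
\begin{displaymath}
P(q):=\sum_{k=0}^{16}\left(\dim\Val_k^G-b_k\right)q^{k-8}.
\end{displaymath}
An element $h\in H$ acts on $T\cong\R^{15}$ as a rotation, with eigenvalues $1,e^{\pm i\tau_1},\ldots,e^{\pm i\tau_7}$. Define
\begin{displaymath}
p_h(x):=\prod_{r=1}^7(x-2\cos\tau_r).
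\end{displaymath}
Angle brackets will denote the {\bf mean value}, i.e.\ the constant term, of a trigonometric polynomial in the variables shown as subscripts. Half-integer frequencies are allowed. Let $dh$ be the Haar probability measure on $H$.

\begin{Proposition}\label{prop_integral}
Let $q=e^{2i\varphi}$, $X=2\cos(\varphi+\psi)$ and $Y=2\cos(\varphi-\psi)$. Then
\begin{displaymath}
P(q)=\int_H\left\langle 2\sin^2\psi\;p_h(X)\,p_h(Y)\right\rangle_\psi dh.
\end{displaymath}
\end{Proposition}

\begin{proof}
Define functions $f_j$ on $H$, for $j\in\Z$, by
\begin{equation}\label{eq_f}
\sum_jf_js^j=\prod_{r=1}^7(1+2s\cos\tau_r+s^2)=\frac{\det(1+sh|_T)}{1+s}.
\end{equation}
Then $f_j=f_{14-j}$, and the character of $\Lambda^lT$ is $\chi_l=f_l+f_{l-1}$. Since $b_{k,l}=\int_H\chi_k\chi_l\,dh$, the sum in \eqref{eq_bernig} telescopes. As $b_k=0$ for odd $k$, we obtain
\begin{align*}
\dim\Val_k^G-b_k&=\int_H(\chi_kf_{15-k}-\chi_{k-1}f_{14-k})\,dh\\
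&=\int_H(\chi_kf_{k-1}-\chi_{k-1}f_k)\,dh=\int_H(f_{k-1}^2-f_{k-2}f_k)\,dh.
\end{align*}
On the other hand, putting $s=-e^{it}$ in \eqref{eq_f} gives $p_h(2\cos t)=\sum_j(-1)^jf_je^{i(j-7)t}$. Therefore
\begin{displaymath}
p_h(X)p_h(Y)=\sum_{j,l}(-1)^{j+l}f_jf_l\,e^{i(j+l-14)\varphi}e^{i(j-l)\psi}.
\end{displaymath}
Multiplying by $2\sin^2\psi=1-\cos2\psi$ and averaging over $\psi$ yields $\sum_j(f_j^2-f_{j-1}f_{j+1})q^{j-7}$. Now put $j=k-1$ and integrate over $H$.
\end{proof}

\section{The group $\spin(7)$}\label{sec_spin7}

It is classical that $H\cong\spin(7)$ and that $T=\R^7\oplus\R^8$ is the sum of the vector and the spin representation \cite[Theorem 14.79]{harvey}. In the usual coordinates $\theta=(\theta_1,\theta_2,\theta_3)$ on a maximal torus, the positive roots are $\theta_r$ and $\theta_r\pm\theta_s$ $(r<s)$, and the Weyl group has order $48$. The weights of $\R^7$ are $0$ and $\pm\theta_r$, and those of $\R^8$ are $\frac12(\pm\theta_1\pm\theta_2\pm\theta_3)$.

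We need {\bf triality} only in the form of the orthogonal reflection
\begin{displaymath}
M:\R^4\to\R^4,\qquad Mz:=z-\frac{z_1-z_2-z_3-z_4}{2}\,(1,-1,-1,-1).
\end{displaymath}
Put $\eta:=M(0,\theta_1,\theta_2,\theta_3)$. Then the weights of $\R^8$ are $\pm\eta_1,\ldots,\pm\eta_4$, so on the torus
\begin{equation}\label{eq_p}
p_h(x)=\prod_{r=1}^3(x-2\cos\theta_r)\prod_{r=1}^4(x-2\cos\eta_r).
\end{equation}

\begin{Definition}
An {\bf index} is a sequence of integers $J=(J_1>\cdots>J_m\geq0)$. We write it without commas. With $c_0(t):=1$ and $c_a(t):=2\cos at$ for $a>0$, we set
\begin{displaymath}
A_J(z):=\det\big(c_{J_r}(z_s)\big)_{r,s=1}^m,\qquad z\in\R^m.
\end{displaymath}
\end{Definition}

Since $c_a(t)$ is a monic polynomial of degree $a$ in $2\cos t$, the index $(m-1,\ldots,1,0)$ gives the Vandermonde determinant
\begin{displaymath}
\Delta_m(z):=\prod_{r<s}(2\cos z_r-2\cos z_s).
\end{displaymath}

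For an index $J$ of length four, let
\begin{displaymath}
J^*:=\big\{(\lambda_1,\lambda_2,\lambda_3,|\lambda_4|)\ :\ \lambda=M(J_1,J_2,J_3,\pm J_4)\big\}.
\end{displaymath}
Here $\lambda_1=\frac12(J_1+J_2+J_3\pm J_4)$, so $J^*$ has one element if $J_4=0$ and two otherwise.

\begin{Lemma}\label{lemma_triality}
The elements of $J^*$ are strictly decreasing, and with $z=(0,\theta)$ we have
\begin{equation}\label{eq_triality}
A_J(\eta)=\sum_{\nu\in J^*}\tfrac12\det(2\cos\nu_rz_s)_{r,s=1}^4.
\end{equation}
\end{Lemma}

\begin{proof}
Let $W$ be the Weyl group of type $D_4$, which consists of the signed permutations of four coordinates with an even number of minus signs. For $\lambda,z\in\R^4$, consider
\begin{displaymath}
E_\lambda(z):=\sum_{w\in W}\det(w)\,e^{i\,w\lambda\cdot z}=\tfrac12\det(2\cos\lambda_rz_s)+\tfrac12\det(2i\sin\lambda_rz_s).
\end{displaymath}
The reflection $M$ exchanges the simple roots $e_1-e_2$ and $e_3+e_4$ and fixes the other two, $e_2-e_3$ and $e_3-e_4$. Hence it preserves the chamber $\lambda_1>\lambda_2>\lambda_3>|\lambda_4|$, which is the first claim. It also normalizes $W$, so that $E_\lambda(Mz)=E_{M\lambda}(z)$.

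By the determinantal expression, $A_J$ is the sum of the $E_\lambda$ over the one or two vectors $\lambda=(J_1,J_2,J_3,\pm J_4)$. Thus $A_J(\eta)=\sum_\lambda E_{M\lambda}(0,\theta)$. At $(0,\theta)$ the sine determinant has a zero column, and \eqref{eq_triality} follows.
\end{proof}

\begin{Proposition}\label{prop_weyl}
Every polynomial $F$ in the characters of $H$ satisfies
\begin{displaymath}
\int_HF\,dh=\frac1{48}\big\langle F\,\Delta_3(\theta)\,\Delta_4(\eta)\big\rangle_\theta.
\end{displaymath}
\end{Proposition}

\begin{proof}
Weyl's integration formula \cite[Chapter IV]{broecker_tomdieck} states that $\int_HF\,dh=\frac1{48}\langle F\delta\rangle_\theta$, where $\delta$ is the product of $4\sin^2(\alpha/2)$ over the positive roots $\alpha$. In our case
\begin{displaymath}
\delta=\prod_{r<s}(2\cos\theta_r-2\cos\theta_s)^2\prod_r(2-2\cos\theta_r)=\Delta_3(\theta)\,\Delta_4(0,\theta).
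\end{displaymath}
Since $M$ fixes $(3,2,1,0)$, equation \eqref{eq_triality} for $J=3210$ reads $\Delta_4(\eta)=\Delta_4(0,\theta)$.
\end{proof}

\begin{Proposition}\label{prop_pairing}
Let $I$ and $J$ be indices of lengths three and four. Put $\varepsilon(I,\nu):=(-1)^{r-1}$ if deleting the $r$-th entry of $\nu$ gives $I$, and $\varepsilon(I,\nu):=0$ if there is no such $r$. Then
\begin{displaymath}
\frac1{48}\big\langle A_I(\theta)A_J(\eta)\big\rangle_\theta=\sum_{\nu\in J^*}\varepsilon(I,\nu).
\end{displaymath}
\end{Proposition}

\begin{proof}
Expand each determinant in \eqref{eq_triality} along its first column, whose entries all equal $2$. The summand belonging to $\nu$ becomes $\sum_r(-1)^{r-1}D_r$, where $D_r:=\det(2\cos\nu_j\theta_s)_{j\neq r,\,1\leq s\leq3}$. For $a,b\geq0$, the mean value of $c_a(t)\cdot2\cos bt$ is $2$ if $a=b$ and $0$ otherwise. Hence $\langle A_ID_r\rangle_\theta$ equals $3!\cdot2^3=48$ if $(\nu_j)_{j\neq r}=I$, and vanishes otherwise.
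\end{proof}

\section{Poincar\'e polynomial of $\Val^{\spin(9)}$}\label{sec_count}

\begin{proof}[Proof of Theorem \ref{mainthm}]
It suffices to compute $P(q)$ for $q=e^{2i\varphi}$ with $\sin\varphi\neq0$. Then $[m]=\sin m\varphi/\sin\varphi$. Put $\xi:=(\varphi+\psi,\varphi-\psi)$.

\emph{Step 1: Two determinants.} From $X-Y=-4\sin\varphi\sin\psi$ we get $2\sin^2\psi=(X-Y)^2/(8\sin^2\varphi)$. By \eqref{eq_p},
\begin{displaymath}
(X-Y)^2\,p_h(X)\,p_h(Y)\,\Delta_3(\theta)\,\Delta_4(\eta)=\Delta_5(\xi,\theta)\,\Delta_6(\xi,\eta).
\end{displaymath}
Propositions \ref{prop_integral} and \ref{prop_weyl} therefore give
\begin{equation}\label{eq_two}
P(q)=\frac{1}{48\cdot8\sin^2\varphi}\big\langle\Delta_5(\xi,\theta)\,\Delta_6(\xi,\eta)\big\rangle_{\psi,\theta}.
\end{equation}
Laplace expansion of $\Delta_5=A_{43210}$ and $\Delta_6=A_{543210}$ along the first two columns yields
\begin{equation}\label{eq_laplace}
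\begin{split}
\Delta_5(\xi,\theta)&=\sum_{4\geq a>b\geq0}(-1)^{a+b+1}A_{ab}(\xi)\,A_I(\theta),\\
\Delta_6(\xi,\eta)&=\sum_{5\geq c>d\geq0}(-1)^{c+d+1}A_{cd}(\xi)\,A_J(\eta),
\end{split}
\end{equation}
where $I$ is the complement of $ab$ in $43210$ and $J$ is the complement of $cd$ in $543210$. In each term of the product, the variables $\psi$ and $\theta$ are separated. The mean over $\theta$ is given by Proposition \ref{prop_pairing}.

\emph{Step 2: The mean over $\psi$.} By the addition formulas,
\begin{align*}
A_{ab}(\xi)&=-4\sin\varphi\,\big([a+b]\sin(a-b)\psi+[a-b]\sin(a+b)\psi\big)\qquad(b>0),\\
A_{a0}(\xi)&=-4\sin\varphi\;[a]\sin a\psi.
\end{align*}
Call $(a+b,a-b)$ the {\bf label} of $I$, and $(c+d,c-d)$ the label of $J$. Orthogonality of the sines gives
\begin{equation}\label{eq_psi}
\frac{\langle A_{ab}(\xi)A_{cd}(\xi)\rangle_\psi}{8\sin^2\varphi}=\sum_\beta\,[\alpha][\gamma].
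\end{equation}
Here $\beta$ runs over the distinct numbers which occur in both labels, and $\alpha,\gamma$ are the entries that remain when one copy of $\beta$ is removed from each label.

\emph{Step 3: The surviving terms.} If the entries of $J$ have odd sum, then the elements of $J^*$ lie in $(\frac12+\Z)^4$, and the mean over $\theta$ vanishes. We may thus assume that this sum, which is $15-c-d$, is even. This leaves nine indices $J$, and their labels have odd entries. By \eqref{eq_psi} we may then assume that $a+b$ is odd as well. In particular both signs in \eqref{eq_laplace} are positive, and $I$ is one of the following six indices:
\begin{displaymath}
\begin{array}{|c||c|c|c|c|c|c|}\hline
I&210&320&410&421&430&432\\ \hline
\text{label}&(7,1)&(5,3)&(5,1)&(3,3)&(3,1)&(1,1)\\ \hline
\end{array}
\end{displaymath}

The next table has one row for each $J$. Its fourth column lists those of the six indices $I$ which arise by deleting an entry of some $\nu\in J^*$, with the sign $\varepsilon(I,\nu)$. An index is underlined if its label shares an entry with the label of $J$. Only these contribute to \eqref{eq_two}, each by its sign times \eqref{eq_psi}.
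\begin{displaymath}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|c|}\hline
J&\text{label}&J^*&\pm I&\text{contribution}\\ \hline\hline
3210&(9,1)&3210&+\underline{210},\ +320&[7][9]\\ \hline
4310&(7,3)&4310&-410,\ +\underline{430}&[1][7]\\ \hline
4321&(5,5)&5210,\ 4321&+210,\ -421,\ -432&0\\ \hline
5210&(7,1)&4321&-421,\ -\underline{432}&-[1][7]\\ \hline
5320&(5,3)&5320&+\underline{320}&[5]^2+[3]^2\\ \hline
5410&(5,1)&5410&+\underline{410}&[5]^2+[1]^2\\ \hline
5421&(3,3)&6310,\ 5421&+\underline{421}&[3]^2\\ \hline
5430&(3,1)&6321&\text{none}&0\\ \hline
5432&(1,1)&7210,\ 5432&+\underline{210},\ +\underline{432}&[7][1]+[1]^2\\ \hline
\end{array}
\end{displaymath}
Adding the last column and using $[1]=1$, we find
\begin{displaymath}
P(q)=[7][9]+[7]+2[5]^2+2[3]^2+2.
\end{displaymath}
By Proposition \ref{prop_bk}, the left hand side of \eqref{eq_main} is $P(q)+q^{8}+1+q^{-8}$. This proves \eqref{eq_main}.

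Finally, let $0\leq j\leq8$. The coefficient of $q^{\pm j}$ is $\min(7,8-j)$ in $[7][9]$ and $\max(m-j,0)$ in $[m]^2$. In $[7]$ it is $1$ for $j\leq3$ and $0$ otherwise. Hence $\dim\Val_{8\pm j}^{\spin(9)}$ equals $27,20,15,10,6,3,2,1,1$ for $j=0,1,\ldots,8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alesker00}
Semyon Alesker.
\newblock On P.~McMullen's conjecture on translation invariant valuations.
\newblock {\em Adv. Math.}, 155(2):239--263, 2000.

\bibitem{alesker01}
Semyon Alesker.
\newblock Description of translation invariant valuations on convex sets with solution of P.~McMullen's conjecture.
\newblock {\em Geom. Funct. Anal.}, 11(2):244--272, 2001.

\bibitem{alesker08}
Semyon Alesker.
\newblock Plurisubharmonic functions on the octonionic plane and Spin(9)-invariant valuations on convex sets.
\newblock {\em J. Geom. Anal.}, 18(3):651--686, 2008.

\bibitem{baez}
John~C. Baez.
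\newblock The octonions.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 39(2):145--205, 2002.

\bibitem{bernig_sun}
Andreas Bernig.
\newblock A Hadwiger-type theorem for the special unitary group.
\newblock {\em Geom. Funct. Anal.}, 19:356--372, 2009.

\bibitem{bernig_g2}
Andreas Bernig.
\newblock Integral geometry under $G_2$ and $\spin(7)$.
\newblock {\em Israel J. Math.}, 184:301--316, 2011.

\bibitem{bernig_qig}
Andreas Bernig.
\newblock Invariant valuations on quaternionic vector spaces.
\newblock {\em J. Inst. Math. Jussieu}, 11:467--499, 2012.

\bibitem{bernig_voide}
Andreas Bernig and Floriane Voide.
\newblock $\spin(9)$-invariant valuations on the octonionic plane.
\newblock arXiv:1501.06526, 2015.

\bibitem{brezin_hikami}
\'Edouard Br\'ezin and Shinobu Hikami.
\newblock Characteristic polynomials of random matrices.
\newblock {\em Comm. Math. Phys.}, 214:111--135, 2000.

\bibitem{broecker_tomdieck}
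Theodor Br\"ocker and Tammo tom Dieck.
\newblock {\em Representations of compact Lie groups}.
\newblock Graduate Texts in Mathematics 98. Springer, New York, 1995.

\bibitem{bump_gamburd}
Daniel Bump and Alex Gamburd.
\newblock On the averages of characteristic polynomials from classical groups.
\newblock {\em Comm. Math. Phys.}, 265:227--274, 2006.

\bibitem{cartan}
\'Elie Cartan.
\newblock Sur les invariants int\'egraux de certains espaces homog\`enes clos et les propri\'et\'es topologiques de ces espaces.
\newblock {\em Ann. Soc. Polon. Math.}, 8:181--225, 1929.

\bibitem{fulton_harris}
William Fulton and Joe Harris.
\newblock {\em Representation theory. A first course}.
\newblock Graduate Texts in Mathematics 129. Springer, New York, 1991.

\bibitem{hadwiger}
Hugo Hadwiger.
\newblock {\em Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}.
\newblock Springer, Berlin, 1957.

\bibitem{harvey}
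F.~Reese Harvey.
\newblock {\em Spinors and calibrations}.
\newblock Academic Press, Boston, 1990.

\bibitem{howe}
Roger Howe.
\newblock Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond.
\newblock In {\em The Schur lectures (1992)}, Israel Math. Conf. Proc. 8, pages 1--182. Bar-Ilan Univ., Ramat Gan, 1995.

\bibitem{jkm}
Bhargavi Jonnadula, Jonathan~P. Keating, and Francesco Mezzadri.
\newblock Symmetric function theory and unitary invariant ensembles.
\newblock arXiv:2003.02620, 2020.

\bibitem{kotrbaty_wannerer}
Jan Kotrbat\'y and Thomas Wannerer.
\newblock Integral geometry on the octonionic plane.
\newblock arXiv:2209.14979, 2022.

\end{thebibliography}

\end{document}
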